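\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P^1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\hh}{\widehat h}

\begin{document}

\title[Optimal vertex degree of equilateral triangulations]{Belyi maps without simple points and the optimal vertex degree of equilateral triangulations}
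\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Riemann surface defined over $\Qb$ can be glued from embedded equilateral triangles with at most seven triangles at each vertex. Seven is optimal for every surface of genus at least two, and we determine the optimal value in genus zero and one as well. Buonerba's recent solution of the Bogomolov--Tschinkel problem on bounded ramification gives the bound twelve.

The result follows from a refinement of Belyi's theorem: every curve over $\Qb$ has a Belyi map such that each point in the three special fibers has ramification index $2$, $3$, $4$, $6$ or $7$. The main ingredient is a family of genus four curves with two maps to a fixed elliptic curve, from which we construct Belyi maps with one pole of order seven and five simple points in variable position.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
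\tableofcontents

\section{Introduction}

\subsection{Belyi's theorem and equilateral triangulations}
Let $X$ be a compact connected Riemann surface. A \textbf{Belyi map} on $X$ is a non-constant holomorphic map $X\to\PP$ which is unramified outside the fibers over three points. We call these the \textbf{special fibers}, and we call an unramified point of a special fiber a \textbf{simple point}. By Belyi's theorem \cite{Bel}, such a map exists if and only if $X$ can be defined over $\Qb$.

This theorem has a geometric form. Take finitely many unit equilateral triangles and glue each side isometrically to exactly one side of a different triangle, so as to obtain a closed connected oriented surface. The flat metric defines a complex structure, which extends over the vertices. An isomorphism of this Riemann surface with $X$ is an \textbf{equilateral triangulation} of $X$. The \textbf{degree} of a vertex is the number of corners of triangles at it.

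Voevodskii and Shabat \cite{VS} showed that $X$ has an equilateral triangulation exactly when it can be defined over $\Qb$. In contrast, Bishop and Rempe \cite{BR} proved that every non-compact Riemann surface has one, with infinitely many triangles.

\subsection{Bounded ramification and the vertex degree}\label{intro-bounded}
For $X$ defined over $\Qb$, let $d(X)$ be the least integer $d$ such that $X$ has an equilateral triangulation with all vertex degrees at most $d$. For a triangulation of a surface of genus $g$, Euler's formula reads
\begin{equation}\label{euler}
\sum_{v}(6-\deg v)=12-12g.
\end{equation}
Hence $d(X)\geq7$ when $g\geq2$. Belyi's proof gives no uniform upper bound, because its ramification indices grow with the heights of the numbers involved.

Bogomolov and Tschinkel \cite[Question 1.4]{BT02} asked whether the ramification indices in Belyi's theorem can be bounded independently of $X$. This is equivalent to the boundedness of $d(X)$. The question was answered recently in \cite[Theorem A]{Buo}.

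\begin{theorem*}[Buonerba]
Every curve over $\Qb$ has a Belyi map whose ramification indices lie in $\{1,2,3,4,6\}$.
\end{theorem*}

Pulling back the sphere made of two triangles, one gets $d(X)\leq12$. This leaves the following problem.

\begin{quest}
What is the optimal bound for $d(X)$? Is \eqref{euler} the only obstruction?
\end{quest}

\subsection{The optimal bound}
Our main result answers this question.

\begin{thmx}\label{thm-A}
Let $X$ be a smooth projective connected curve over $\Qb$, and let $D\subset X(\Qb)$ be a finite set. Then $X$ has an equilateral triangulation in which every vertex has degree $2$, $3$, $4$, $6$ or $7$. One may require that every closed triangle is embedded and that every point of $D$ is a vertex.
\end{thmx}

As a consequence, $d(X)$ is known for every curve. Put $\zeta=e^{2\pi i/3}$.

\begin{corx}\label{cor-B}
For a curve $X$ over $\Qb$,
\[
d(X)=\begin{cases}
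2&\text{if $X\cong\PP$},\\
6&\text{if $X$ has genus one and is isogenous to $\mathbb C/\mathbb Z[\zeta]$},\\
7&\text{otherwise}.
\end{cases}
\]
\end{corx}

\begin{proof}
At a vertex of degree one, two sides of the same triangle would be glued. So $d(X)\geq2$, and the sphere made of two triangles attains this value. For $g\geq2$ the claim follows from Theorem~\ref{thm-A} and \eqref{euler}.

Let $g=1$. By Theorem~\ref{thm-A} and \eqref{euler}, $d(X)$ is $6$ or $7$, and it is $6$ exactly when some triangulation has all degrees equal to $6$. Such a triangulation lifts to the regular triangulation of the plane, with vertex set $\mathbb Z[\zeta]$. It therefore exists if and only if $X\cong\mathbb C/\Lambda$ for a lattice $\Lambda\subset\mathbb Z[\zeta]$.
\end{proof}

\subsection{Belyi maps without simple points}
Suppose for a moment that we allow \textbf{folded triangles}, in which two sides are glued to each other. The sphere can then be glued from eight triangles with vertex degrees $1,1,1,7,7,7$. If we pull this back by a Belyi map branched at the three vertices of degree one, the degrees upstairs are $7$ and the ramification indices in the special fibers.

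Thus Buonerba's theorem already gives the bound seven for such degenerate gluings. However, every simple point of the Belyi map produces a folded triangle. The usual way to remove simple points is to compose with a map ramified at the three special values, and this at least doubles all the indices. We show that simple points can be avoided while the indices stay at most seven.

\begin{thmx}\label{thm-C}
Let $X$ be a smooth projective geometrically connected curve over a number field $K\subset\mathbb C$, and let $D\subset X(\Qb)$ be a finite set. There is a Belyi map $f:X\to\PP$ defined over $K(\zeta)$ such that\\
(i) every point of the three special fibers has ramification index $2$, $3$, $4$, $6$ or $7$;\\
(ii) the set $D$ is contained in the special fibers.
\end{thmx}

Our proof builds on \cite{Buo}, which in turn develops the use of elliptic curves in \cite{BT02,BT05}. The following ideas are taken from \cite[\S1 and Lemma 3.1]{Buo}. One makes the branch values rational and removes them one at a time. Each removal uses a linear combination of two maps from a cyclic cover of $\PP$ to a fixed elliptic curve, with coefficients depending on the value to be removed. The remaining values are controlled by multiplication on an elliptic curve, together with heights or a $p$-adic argument. The genus four curves in Section~\ref{sec-seven} and their two elliptic quotients also appear, in other coordinates, in \cite[Lemma 3.1]{Buo}.

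The new point is the choice of the linear combination. Ours is ramified at a single point, with index seven. The induced map of $\PP$ has five simple points whose cross-ratios vary in the family, so it can absorb a branch value without ramifying there. A congruence modulo $\sqrt{-3}$ then sends this value and the point of index seven to different special fibers. As a result, the simple points of the composite map on $X$ lie only in fibers whose indices are at most three, and those indices can be doubled.

The triangulations in Theorem~\ref{thm-A} may have vertices of degree two, so they need not be simplicial complexes. For simplicial triangulations we obtain a weaker bound, which we do not claim to be optimal.

\begin{corx}\label{cor-D}
Every curve over $\Qb$ has an equilateral triangulation which is a simplicial complex and has all vertex degrees at most $14$.
\end{corx}

Theorem~\ref{thm-C} is proved in Section~\ref{sec-elim}. Theorem~\ref{thm-A} and Corollary~\ref{cor-D} are deduced from it in Section~\ref{sec-tri}.

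\section{Preliminaries}
We fix notation and recall some standard facts. For elliptic curves and heights we refer to \cite{Sil}. Throughout,
\[
k=\Q(\zeta),\qquad \OO=\mathbb Z[\zeta],\qquad \theta=\zeta-\zeta^2,\qquad M=\{\infty,1,-1\}\subset\PP.
\]
Thus $\theta^2=-3$. The ring $\OO$ is a principal ideal domain, and $(\theta)=(1-\zeta)$ is its only prime above $3$. We normalize Belyi maps so that their special fibers lie over $M$.

\subsection{Ramification indices}
For a non-constant map $F:X\to\PP$, let $e_p(F)$ be the ramification index at $p$, and let $\Br(F)$ be the set of branch values. For $y\in\PP$, put
\[
R_F(y):=\{e_p(F):F(p)=y\}.
\]
For a non-constant rational function $\varphi$, we have
\begin{equation}\label{comp}
R_{\varphi\circ F}(y)=\bigcup_{x\in\varphi^{-1}(y)}e_x(\varphi)\cdot R_F(x),\qquad
\Br(\varphi\circ F)=\Br(\varphi)\cup\varphi(\Br(F)).
\end{equation}

\medskip\noindent
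\textbf{Light value}: a point $y$ with $R_F(y)\subset\{1,2\}$. Every point outside $\Br(F)$ is light.

\medskip\noindent
\textbf{Full value}: a point $y$ with $R_F(y)\subset\{2,3,4,6,7\}$.

\subsection{The elliptic curve and its Latt\`es maps}\label{sec-E}
Let $E$ be the elliptic curve $V^2=U^3+1$, with origin $O$ at infinity. The ring $\OO$ acts on $E$ by $[\zeta](U,V)=(\zeta U,V)$. The invariant differential $\omega=dV/U^2$ satisfies
\[
[\alpha]^*\omega=\alpha\,\omega\qquad(\alpha\in\OO),
\]
and $\deg[\alpha]=|\alpha|^2$. Put $Q=(0,1)$. The fixed points of $[\zeta]$ are $O$, $Q$ and $-Q=(0,-1)$. We have $[\alpha]Q=O$ if and only if $\theta$ divides $\alpha$.

The function $V:E\to\PP$ is the quotient by $[\zeta]$. It has index three at $O,Q,-Q$, which form $V^{-1}(M)$, and it is unramified elsewhere.

For an integer $N\geq1$, the \textbf{Latt\`es map} $L_N\in\Q(x)$ is defined by $L_N\circ V=V\circ[N]$. Since $[N]$ is \'etale,
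\[
e_{V(P)}(L_N)=e_{[N]P}(V)/e_P(V).
\]
Hence $\varphi=L_N$ has the following property.
\begin{equation}\label{propL}
\begin{gathered}
\Br(\varphi)\cup\varphi(M)\subset M,\\
e_x(\varphi)=1\ \text{ for }x\in M,\qquad e_x(\varphi)=3\ \text{ for }x\in\varphi^{-1}(M)\setminus M.
\end{gathered}
\end{equation}

We also use the cubic map
\[
q(x)=\frac{x(x^2-9)}{\theta^3(x^2-1)},\qquad\text{for which}\qquad q(x)\pm1=\frac{(x\mp\theta)^3}{\theta^3(x^2-1)}.
\]
By these identities and the Riemann--Hurwitz formula, $q$ satisfies \eqref{propL} as well. They also give
\begin{equation}\label{qfactor}
q=\kappa\circ\rho,\qquad\text{where}\quad \rho(x)=\frac{x-\theta}{x+\theta},\quad \kappa(t)=\frac{t^3+1}{t^3-1}.
\end{equation}

\subsection{Heights}\label{sec-heights}
Let $h$ be the absolute logarithmic Weil height on $\PP(\Qb)$. For coprime $m,n\in\OO$,
\[
h(m/n)=\log\max\{|m|,|n|\}.
\]
A rational function of degree $d$ multiplies $h$ by $d$, up to a bounded error. By \textbf{Northcott's theorem}, there are only finitely many points of bounded height and bounded degree \cite[VIII.5]{Sil}.

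Let $\hh$ be the canonical height on $E(\Qb)$ \cite[Theorem VIII.9.3]{Sil}. It is a non-negative quadratic form which vanishes exactly on torsion points, and $\hh=\frac12h\circ U+O(1)$. We have $U^3=V^2-1$, and for $\alpha\neq0$ the map $[\alpha]$ induces a map of degree $|\alpha|^2$ on the $U$-line. Therefore
\begin{equation}\label{heights}
\hh(P)=\tfrac13h(V(P))+O(1),\qquad \hh([\alpha]P)=|\alpha|^2\,\hh(P).
\end{equation}
By Northcott's theorem, $E$ has only finitely many torsion points of degree at most six over $\Q$. For the same reason, there is $\varepsilon>0$ such that $\hh(P)\geq\varepsilon$ for every non-torsion point $P$ of degree at most six.

\section{Belyi maps with a pole of order seven}\label{sec-seven}
In this section, $r\in k$ is a number such that
\begin{equation}\label{condr}
r\equiv1\pmod\theta\qquad\text{and}\qquad r^6\neq1.
\end{equation}
The congruence means that $r-1$ has positive $\theta$-adic valuation. Write $r=m/n$ with coprime $m,n\in\OO$. Then
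\begin{equation}\label{congr}
m\equiv n\not\equiv0\pmod\theta.
\end{equation}
Put $c=\kappa(r)$, so that $c+1=r^3(c-1)$. The six points $0,\infty,\pm1,\pm c$ are distinct.

\subsection{Two maps to a fixed elliptic curve}
Let $C$ be the smooth projective curve over $k$ with affine equation
\[
(c-1)^2\,w^3=x(x^2-1)(x^2-c^2).
\]
The function $x:C\to\PP$ is the quotient by $\sigma(x,w)=(x,\zeta w)$. It is totally ramified over $0,\infty,\pm1,\pm c$ and unramified elsewhere, so $C$ has genus four. If $a$ is one of these six values, let $p_a$ be the point above it.

\begin{lem}\label{twomaps}
The formulas
\begin{equation}\label{Ppm}
P_+=\Bigl(\frac{w}{r^2x},\ \frac{x+c/x}{c+1}\Bigr),\qquad
P_-=\Bigl(\frac{w}{x},\ \frac{x-c/x}{c-1}\Bigr)
\end{equation}
define morphisms $C\to E$ over $k$ with $P_\pm\circ\sigma=[\zeta]\circ P_\pm$. With $\eta=dx/((c-1)w^2)$, we have
\[
P_+^*\omega=r\,(x^2-c)\,\eta,\qquad P_-^*\omega=(x^2+c)\,\eta.
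\]
\end{lem}

\begin{proof}
For either sign,
\[
\Bigl(x\pm\frac cx\Bigr)^2-(c\pm1)^2=\frac{(x^2-1)(x^2-c^2)}{x^2}=(c-1)^2\Bigl(\frac wx\Bigr)^3.
\]
Divide by $(c\pm1)^2$ and use $(c+1)^2=r^6(c-1)^2$. This shows that $P_\pm$ satisfies $V^2-1=U^3$. The equivariance is clear from \eqref{Ppm}. Finally,
\[
P_+^*\omega=\frac{r^4x^2}{w^2}\cdot\frac{(1-c/x^2)\,dx}{c+1},\qquad
P_-^*\omega=\frac{x^2}{w^2}\cdot\frac{(1+c/x^2)\,dx}{c-1},
\]
and these are the stated forms.
\end{proof}

Using the group law of $E$, define
\[
H:=[n]P_++[m]P_-:C\longrightarrow E.
\]

\begin{lem}\label{lemH}
(i) The map $H$ is non-constant. It has index seven at $p_0$ and is unramified elsewhere.\\
(ii) We have $H(p_a)=O$ for $a\in\{0,\infty,1,-1\}$, and $\{H(p_c),H(p_{-c})\}=\{Q,-Q\}$.
\end{lem}

\begin{proof}
(i) Since $nr=m$, Lemma~\ref{twomaps} gives
\[
H^*\omega=nr(x^2-c)\eta+m(x^2+c)\eta=2m\,x^2\eta.
\]
At a finite ramification point of $x$, the function $w$ is a local parameter and $dx$ vanishes to order two. At any other finite point, $dx$ and $w$ do not vanish. So $\eta$ has no zeros or poles outside $p_\infty$, and $\operatorname{div}\eta=6p_\infty$ because $C$ has genus four. Since $\operatorname{div}x=3p_0-3p_\infty$, we get $\operatorname{div}(H^*\omega)=6p_0$.

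(ii) Both functions $V\circ P_\pm$ have poles at $p_0$ and $p_\infty$, so $P_\pm$ and $H$ send these points to $O$. For $s=\pm1$, substitution in \eqref{Ppm} gives
\[
P_+(p_s)=[s]Q,\qquad P_-(p_s)=[-s]Q,\qquad P_+(p_{sc})=P_-(p_{sc})=[s]Q.
\]
Thus $H(p_s)=[s(n-m)]Q$ and $H(p_{sc})=[s(n+m)]Q$. By \eqref{congr}, $\theta$ divides $n-m$ and does not divide $n+m$.
\end{proof}

Since $H\circ\sigma=[\zeta]\circ H$, the function $V\circ H$ is invariant under $\sigma$. So there is a rational function $\beta_r\in k(x)$ making the following diagram commute.
\[
\begin{tikzcd}
C\arrow[r,"H"]\arrow[d,"x"']&E\arrow[d,"V"]\\
\PP\arrow[r,"\beta_r"]&\PP
\end{tikzcd}
\]

\begin{prop}\label{beta}
We have $\Br(\beta_r)\subset M$, and the special fibers of $\beta_r$ are as follows.\\
(i) The points $\infty,1,-1$ are simple poles, and $0$ is a pole of order seven.\\
(ii) The map $\beta_r$ is unramified at $\pm c$, and $\{\beta_r(c),\beta_r(-c)\}=\{1,-1\}$.\\
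(iii) Every other point of $\beta_r^{-1}(M)$ has index three.
\end{prop}

\begin{proof}
For $p\in C$, the diagram gives
\[
e_{x(p)}(\beta_r)\cdot e_p(x)=e_{H(p)}(V)\cdot e_p(H).
\]
At the six points $p_a$ we have $e_p(x)=e_{H(p)}(V)=3$, so $e_a(\beta_r)=e_{p_a}(H)$. Hence (i) and (ii) follow from Lemma~\ref{lemH}. At any other point, $e_p(x)=e_p(H)=1$. Then $e_{x(p)}(\beta_r)=e_{H(p)}(V)$, which is three if $\beta_r(x(p))\in M$ and one otherwise.
\end{proof}

\begin{exa}
For $r=-2$ we have $c=7/9$, and $\beta_r$ has degree ten. In the coordinate $s=3x/7$, its three special fibers are exhibited by the identity
\[
(1-3s)(3+3s-15s^2-7s^3)^3-(1+3s)(3-3s-15s^2+7s^3)^3=256\,s^7(49s^2-9).
\]
\end{exa}

\subsection{Rational points in the special fibers}
We shall apply $\beta_r$ to a map with many branch values, and these must stay away from the triple points of $\beta_r$. The next proposition guarantees this when $c$ comes from the parameter of largest height.

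\begin{prop}\label{avoid}
There is an absolute constant $h_0>0$ with the following property. Let $r$ satisfy \eqref{condr} and $h(r)\geq h_0$. Let $r'\in k$ satisfy $h(r')\leq h(r)$, and assume that $c':=\kappa(r')$ is not one of $0,\infty,\pm1,\pm c$. Then $\beta_r(c')\notin M$.
\end{prop}

\begin{proof}
Suppose that $\beta_r(c')\in M$. We show that $h(r)$ is bounded by an absolute constant.

Let $p\in C(\Qb)$ be a point above $c'$, and put $A_\pm=P_\pm(p)$. Then $[n]A_++[m]A_-=H(p)$ lies in $\{O,Q,-Q\}$, so it is torsion. Choose $a,b\in\OO$ with $am+bn=1$, and put $Z=[a]A_+-[b]A_-$. Modulo torsion points,
\begin{equation}\label{divide}
[m]Z\equiv A_+,\qquad [n]Z\equiv-A_-.
\end{equation}
The points $A_+$, $A_-$ and $Z$ are defined over $k(p)$, which has degree at most six over $\Q$.

\textbf{Case I:} $Z$ is not torsion. By \eqref{divide} and Section~\ref{sec-heights},
\[
\hh(A_+)+\hh(A_-)=(|m|^2+|n|^2)\,\hh(Z)\geq\varepsilon\,e^{2h(r)}.
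\]
On the other hand, $h(c)$ and $h(c')$ are at most $3h(r)+O(1)$. Hence
\[
h(V(A_\pm))=h\Bigl(\frac{c'\pm c/c'}{c\pm1}\Bigr)\leq2h(c')+2h(c)+O(1)\leq12h(r)+O(1).
\]
By \eqref{heights}, we get $\varepsilon e^{2h(r)}\leq8h(r)+O(1)$. All the constants are absolute, so $h(r)$ is bounded.

\textbf{Case II:} $Z$ is torsion. By \eqref{divide}, both $A_\pm$ belong to the finite set of torsion points of degree at most six. Our assumption on $c'$ implies that $x(p)$ and $w(p)$ are finite and non-zero. So \eqref{Ppm} gives
\[
r^2=U(A_-)/U(A_+),
\]
which leaves finitely many possibilities for $r$.
\end{proof}

\section{Elimination of branch values}\label{sec-elim}
In this section, $X$, $K$ and $D$ are as in Theorem~\ref{thm-C}.

\begin{definition}
An \textbf{admissible pair} $(F,S)$ consists of a non-constant map $F:X\to\PP$ over $K(\zeta)$ and a finite set $S\subset\PP(k)\setminus M$ such that\\
(a) every point of $M$ is a full value of $F$;\\
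(b) every point outside $M$ is a light value of $F$;\\
(c) $\Br(F)\cup F(D)\subset M\cup S$.
\end{definition}

Theorem~\ref{thm-C} says that there is an admissible pair with $S=\varnothing$. We first establish three lemmas.

\subsection{Admissible pairs}

\begin{lem}\label{start}
An admissible pair exists.
\end{lem}

\begin{proof}
A general pencil over $K$ in a sufficiently ample linear system gives a map $j:X\to\PP$ with all indices at most two. Apply Lemma~\ref{rational} to $T=\Br(j)\cup j(D)$, and put $F_0=\varphi\circ j$. By \eqref{comp}, every value of $F_0$ is light, and the set $S_0=\Br(F_0)\cup F_0(D)$ lies in $\PP(\Q)$.

The function $\psi(x)=(x^2+x^{-2})/2$ satisfies $\psi\pm1=(x^2\pm1)^2/(2x^2)$. It has index two at every point of $\psi^{-1}(M)$ and is unramified elsewhere. Hence $(\psi\circ F_0,\ \psi(S_0)\setminus M)$ is admissible.
\end{proof}

\begin{lem}\label{move}
Let $(F,S)$ be admissible, and let $\varphi\in k(x)$ satisfy \eqref{propL}. Then $(\varphi\circ F,\ \varphi(S)\setminus M)$ is admissible.
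\end{lem}

\begin{proof}
We use \eqref{comp}. Let $y\in M$ and $x\in\varphi^{-1}(y)$. If $x\in M$, then $x$ is full for $F$ and $e_x(\varphi)=1$. Otherwise $x$ is light and $e_x(\varphi)=3$, so it contributes a subset of $\{3,6\}$. This proves (a). If $y\notin M$, then $\varphi^{-1}(y)$ consists of unramified points outside $M$, which proves (b). Condition (c) is immediate.
\end{proof}

\begin{lem}\label{prepare}
Let $S\subset\PP(k)$ be a finite set. There is an integer $N\geq1$ such that every $y\in L_N(S)\setminus M$ satisfies
\[
\rho(y)\equiv1\pmod\theta\qquad\text{and}\qquad h(\rho(y))\geq h_0.
\]
\end{lem}

\begin{proof}
For each $s\in S$, choose $A_s\in E(\Qb)$ with $V(A_s)=s$. These points are defined over a number field $K'\supset k$. Let $v$ be a place of $K'$ above $3$. The group $E(K'_v)$ is compact and totally disconnected, so the neighborhood $\{O\}\cup\{|V|_v>1\}$ of $O$ contains a subgroup of finite index. Let $N_0\geq1$ be a multiple of this index and of the orders of those $A_s$ which are torsion.

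Let $N$ be a positive multiple of $N_0$. If $A_s$ is torsion, then $L_N(s)=\infty\in M$. Otherwise $y=L_N(s)$ is finite and $|y|_v>1$. Hence
\[
|\rho(y)-1|_v=\Bigl|\frac{2\theta}{y+\theta}\Bigr|_v<1,
\]
which is the required congruence. Moreover, $h(\rho(y))=3N^2\hh(A_s)+O(1)$ by \eqref{heights}. This exceeds $h_0$ for all the non-torsion $A_s$ once $N$ is large.
\end{proof}

\subsection{Removing one branch value}
We need one more map, which doubles the indices over $\pm1$ and is unramified at $\infty$. Put
\[
G(x)=\frac{x(x^4+190x^2-1215)}{(5x^2+27)^2}.
\]
Expanding the numerators, one checks that
\begin{equation}\label{G}
G(x)+1=\frac{(x-1)^2(x+9)^3}{(5x^2+27)^2},\qquad
G(x)-1=\frac{(x+1)^2(x-9)^3}{(5x^2+27)^2}.
\end{equation}
Thus $G$ has degree five and $G(M)=M$. Its index is one at $\infty$, two at $\pm1$, and two or three at every other point of $G^{-1}(M)$. These points contribute $8=2\cdot5-2$ to the Riemann--Hurwitz formula, so $\Br(G)=M$.

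By Lemma~\ref{start} and induction on $\#S$, Theorem~\ref{thm-C} reduces to the following statement.

\begin{prop}\label{step}
If $(F,S)$ is admissible and $S\neq\varnothing$, then there is an admissible pair $(F',S')$ with $\#S'<\#S$.
\end{prop}

\begin{proof}
\textbf{Step 1: choice of the parameter.} Take $N$ as in Lemma~\ref{prepare}, and put $S_1=L_N(S)\setminus M$. By Lemma~\ref{move}, the pair $(L_N\circ F,S_1)$ is admissible. We are done if $S_1$ is empty, so assume that it is not.

For $y\in S_1$, the number $\rho(y)$ has positive height. So it is not $0$, $\infty$ or a root of unity, and it satisfies \eqref{condr}. By \eqref{qfactor}, the set $S_2:=q(S_1)$ is disjoint from $M\cup\{0\}$. Put $F_2=q\circ L_N\circ F$. Then $(F_2,S_2)$ is admissible by Lemma~\ref{move}, and $\#S_2\leq\#S$.

Let $r$ be an element of $\rho(S_1)$ of largest height, and put $c=\kappa(r)\in S_2$. Proposition~\ref{avoid} gives
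\begin{equation}\label{nohit}
S_2\cap\beta_r^{-1}(M)\subset\{c,-c\}.
\end{equation}

\textbf{Step 2: removal of $c$.} Put
\[
F_3=\beta_r\circ F_2,\qquad S_3=\beta_r(S_2)\setminus M\subset\PP(k).
\]
Since $\beta_r(c)\in M$, we have $\#S_3<\#S$. By Proposition~\ref{beta}, $\Br(F_3)\cup F_3(D)\subset M\cup S_3$. We compute the indices of $F_3$ from \eqref{comp} and Proposition~\ref{beta}.
\begin{itemize}
\item Over $\infty$. The simple poles of $\beta_r$ are the points of $M$, which are full for $F_2$. The pole $0$ is not a branch value of $F_2$, so it contributes the index $7$. By \eqref{nohit}, the triple poles are not branch values of $F_2$ either, and they contribute the index $3$. Hence $\infty$ is full for $F_3$.
\item Over $1$ and $-1$. The simple points of $\beta_r$ in these fibers are $c$ and $-c$, which are light for $F_2$. By \eqref{nohit}, all the other points contribute the index $3$. Hence $R_{F_3}(\pm1)\subset\{1,2,3\}$.
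\item Over $y\notin M$. The fiber of $\beta_r$ consists of unramified points outside $M$. Hence $y$ is light for $F_3$.
\end{itemize}

\textbf{Step 3: removal of the simple points.} Put
\[
F'=G\circ F_3,\qquad S'=G(S_3)\setminus M.
\]
Then $\#S'\leq\#S_3<\#S$. Conditions (b) and (c) hold because $G(M)=\Br(G)=M$. For (a), let $x\in G^{-1}(M)$. By \eqref{G} and Step 2,
\[
e_x(G)\cdot R_{F_3}(x)\subset
\begin{cases}
\{2,3,4,6,7\}&\text{if }x=\infty,\\
\{2,4,6\}&\text{if }x=\pm1,\\
\{2,4\}\cup\{3,6\}&\text{otherwise}.
\end{cases}
\]
So every point of $M$ is full for $F'$. All the maps used are defined over $k$, and hence $(F',S')$ is admissible.
\end{proof}

This completes the proof of Theorem~\ref{thm-C}.

\section{Construction of the triangulations}\label{sec-tri}

\subsection{Pullback and subdivision}
A \textbf{generalized triangulation} is defined in the same way as an equilateral triangulation, except that folded triangles are allowed. The surface is oriented, so a gluing of two sides of one triangle fixes their common corner, and this corner becomes a vertex of degree one. Hence a generalized triangulation without vertices of degree one is an equilateral triangulation.

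\begin{lem}\label{pullback}
Let $\mathcal T$ be a generalized triangulation of $\PP$, and let $f:X\to\PP$ be a non-constant holomorphic map branched only at vertices of $\mathcal T$. Then $\mathcal T$ lifts to a generalized triangulation of $X$. Its vertices are the points $p$ above the vertices of $\mathcal T$, and $\deg p=e_p(f)\cdot\deg f(p)$.
\end{lem}

\begin{proof}
Over the complement of the vertices, $f$ is a covering. A triangle with its corners removed is simply connected, so it has $\deg f$ lifts, and these lifts are glued side to side. The resulting flat metric is the pullback of the one on $\PP$. So it induces the given complex structure on $X$ away from the vertices, and therefore everywhere. The formula for the degree follows from the local model $z\mapsto z^{e_p(f)}$.
\end{proof}

The \textbf{midpoint subdivision} cuts each triangle into four and rescales the metric. It preserves the complex structure and the degrees of the old vertices. The new vertices have degree six.

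\begin{lem}\label{subdiv}
Let $\mathcal T$ be an equilateral triangulation, and let $\mathcal T'$ be its midpoint subdivision.\\
(i) Every closed triangle of $\mathcal T'$ is embedded.\\
(ii) If the closed triangles of $\mathcal T$ are embedded and all its degrees are at least three, then $\mathcal T'$ is a simplicial complex.
\end{lem}

\begin{proof}
(i) The three sides of a triangle of $\mathcal T$ are distinct edges, so their midpoints are distinct. Hence every triangle of $\mathcal T'$ has three distinct vertices, and so it is embedded.

(ii) No edge of $\mathcal T$ is a loop, so an old vertex and a midpoint are joined by at most one edge. Suppose that the midpoints of two edges $e,e'$ are joined twice. Then $e$ and $e'$ are both sides of two different triangles of $\mathcal T$. They have exactly one common endpoint, and the corners of the two triangles there form a vertex of degree two, a contradiction.

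So $\mathcal T'$ has no loops or multiple edges. Two triangles of $\mathcal T'$ with the same vertices would then have the same edges, which again forces a vertex of degree two.
\end{proof}

\subsection{A sphere made of eight triangles}
The following gluing is classical; its vertex degrees are the cusp widths of the modular curve $X_1(7)$.

\begin{lem}\label{sphere}
The sphere $\PP$ has a generalized triangulation in which the three points of $M$ are vertices of degree one and all other vertices have degree seven.
\end{lem}

\begin{proof}
Glue two triangles along a side to form a rhombus. Then glue together the two sides of the rhombus at one of its acute corners. The result is a disc bounded by two edges. It has an interior vertex of degree one, and its two boundary vertices carry four corners and one corner respectively.

Now take the sphere made of two triangles, with vertices $u_i$ for $i\in\mathbb Z/3$. Slit each edge $u_iu_{i+1}$ and insert a copy of the disc, with the four corners at $u_i$. We obtain a sphere in which each $u_i$ has degree $2+4+1=7$, and the other three vertices have degree one. This Riemann surface is isomorphic to $\PP$, and a M\"obius transformation takes the three vertices of degree one to $M$.
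\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Let $f$ be the map of Theorem~\ref{thm-C}, with its special fibers over $M$. Pull back the generalized triangulation of Lemma~\ref{sphere} by $f$. By Lemma~\ref{pullback}, the vertices above $M$ have degree $2$, $3$, $4$, $6$ or $7$, and they include the points of $D$. The map $f$ is unramified above the other vertices, so all the remaining degrees equal $7$.

No vertex has degree one, so we have an equilateral triangulation of $X$. By Lemma~\ref{subdiv}(i), its midpoint subdivision has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-D}]
With the same map $f$, pull back the sphere made of two triangles with vertex set $M$. The three vertices of each triangle upstairs have different images, so the closed triangles are embedded. By Lemma~\ref{pullback}, the degrees lie in $\{4,6,8,12,14\}$. Now apply Lemma~\ref{subdiv}(ii).
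\end{proof}

\appendix
\section{Reduction to rational branch values}
The following lemma is \cite[Lemma 1.2]{Buo}, a variant of \cite[Theorem 4.4]{BT05}. We include Buonerba's argument to keep the paper self-contained.

\begin{lem}\label{rational}
Let $T\subset\PP(\Qb)$ be a finite set. There is a non-constant $\varphi\in\Q(z)$ which is unramified on $T$, has all ramification indices at most two, and satisfies $\varphi(T)\cup\Br(\varphi)\subset\PP(\Q)$.
\end{lem}

\begin{proof}
We may assume that $T$ is Galois stable, and we use induction on the number of its irrational points. If there are none, take $\varphi(z)=z$. Otherwise, let $P$ be the minimal polynomial of an irrational point of $T$, and let $d\geq2$ be its degree.

For a polynomial $A$ of degree less than $d$, put $W_A=A'P-AP'$, regarded as a binary form of degree $2d-2$. Write $A/P=\sum_\alpha a_\alpha/(z-\alpha)$, where $\alpha$ runs over the roots of $P$. Then
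\[
W_A=-\sum_\alpha a_\alpha\Bigl(\frac{P}{z-\alpha}\Bigr)^2.
\]
So the forms $W_A$ make up a vector space of dimension $d$ without base points on $\PP$. Let $\mathcal U$ be the set of $A$ such that $W_A$ has $2d-2$ simple zeros, none of them in $T\cup\{\infty\}$. This set is Zariski open, and it is non-empty by Bertini's theorem.

Take $A_0\in\mathcal U$. A form of degree $2d-2$ vanishing at all the zeros of $W_{A_0}$ is a multiple of $W_{A_0}$. Hence $d-1$ of these zeros impose independent linear conditions on $A$. It follows that, for $(z_1,\dots,z_{d-1})$ in a non-empty Zariski open subset of $\mathbb A^{d-1}$, the equations
\[
W_A(z_1)=\dots=W_A(z_{d-1})=0
\]
define a line spanned by an element of $\mathcal U$. Choosing the $z_i$ in $\Q$, we get $A\in\mathcal U\cap\Q[z]$ such that $W_A$ has $d-1$ distinct rational zeros.

Since $W_A$ does not vanish at the roots of $P$, the function $u=A/P$ has degree $d$. Its ramification divisor is the divisor of $W_A$. So $u$ is unramified on $T$ and has all indices at most two. It sends the $d$ roots of $P$ to $\infty$, and it has at most $d-1$ irrational branch values.

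Therefore the Galois stable set $T'=u(T)\cup\Br(u)$ has fewer irrational points than $T$. Let $\varphi_1$ be the function obtained by induction for $T'$. It is unramified on $u(T)$ and on $\Br(u)$, so $\varphi=\varphi_1\circ u$ has the required properties.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bel}
G. V. Belyi,
\emph{Galois extensions of a maximal cyclotomic field},
Izv. Akad. Nauk SSSR Ser. Mat., \textbf{43}, (1979), no.~2, 267--276.

\bibitem{BR}
Christopher J. Bishop and Lasse Rempe,
\emph{Non-compact Riemann surfaces are equilaterally triangulable},
arXiv:2103.16702, (2021).

\bibitem{BT02}
Fedor Bogomolov and Yuri Tschinkel,
\emph{Unramified correspondences},
in Algebraic number theory and algebraic geometry, Contemp. Math., vol.~300, pp.~17--25, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{BT05}
Fedor Bogomolov and Yuri Tschinkel,
\emph{Couniformization of curves over number fields},
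in Geometric methods in algebra and number theory, Progr. Math., vol.~235, pp.~43--57, Birkh\"auser, Boston, MA, 2005.

\bibitem{Buo}
Federico Buonerba,
\emph{Belyi maps with bounded ramification and universal curves},
arXiv:2612.27302, (2026).

\bibitem{Sil}
Joseph H. Silverman,
\emph{The arithmetic of elliptic curves},
Graduate Texts in Mathematics, vol.~106, Second edition, Springer, Dordrecht, 2009.

\bibitem{VS}
V. A. Voevodskii and G. B. Shabat,
\emph{Equilateral triangulations of Riemann surfaces, and curves over algebraic number fields},
Soviet Math. Dokl., \textbf{39}, (1989), no.~1, 38--41.

\end{thebibliography}
\end{document}
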